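# Many-body splitting of the phonon levels of Bose-Einstein condensates in one-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the many-body fine structure of the low-energy spectrum of $N$ repulsive bosons in a ring lattice with $L$ wells. The lattice has any fixed depth and is resolved by any fixed number of grid points per well. For rings with up to almost $N^{1/2}$ wells, we prove that each low-lying phonon level splits according to the spectrum of two quantum Korteweg-de Vries Hamiltonians. The coefficients are explicit, and the error is $O(1/L+L^2/N)$ relative to the scale of the splitting. For $L\ll N^{1/3}$ the Bogoliubov-de Gennes level structure is only weakly perturbed. For $L\gg N^{1/3}$ it is replaced by that of free fermions, although the ground-state depletion tends to zero.

## I. Introduction

Excitations of a dilute Bose-Einstein condensate are usually computed from the Bogoliubov-de Gennes (BdG) equations, with states of several quanta assigned sums of BdG frequencies. Beinke *et al.* [1] tested this rule numerically in optical lattices with three and ten wells. At a depletion of about $1\%$ they found that multi-quantum levels split, that the first BdG line is too high, and that its multiples become increasingly inaccurate. They also inferred that larger lattices are more sensitive to the repulsion. They gave no formula for these effects.

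In a fixed trap, the BdG rule becomes exact as $N\to\infty$ [2–4]. Boßmann, Petrat and Seiringer [5] obtained all corrections in powers of $1/N$. For a degenerate level, their energy expansion concerns the sum of the eigenvalues. For a homogeneous gas in a growing box, Dereziński and Napiórkowski [6] proved the BdG rule with an error of order $N^{-1/2}L^5$ in one dimension, which is much larger than the many-body splitting. Perturbative corrections to the phonon dispersion are studied in Ref. [7].

Effective field theory predicts that the lowest excitations of a long one-dimensional system are fermions [8,9]. Pustilnik and Matveev [10] identified the quantum Korteweg-de Vries (KdV) Hamiltonian as the model for the crossover from phonons to fermions; see also Ref. [11]. They used a formal gradient expansion and the Bethe ansatz for two solvable models, and argued that the result is universal. We know of no proof of this for a lattice gas without an exact solution.

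Here we give such a proof for bosons in an optical lattice. The KdV form is the prediction of Ref. [10]. What is new is its derivation from the many-body Hamiltonian, with a complete count of the states, error bounds, and coefficients valid at any lattice depth. The result yields formulas for the effects of Ref. [1] in large lattices, and it extends to sizes at which an expansion in $1/N$ no longer applies.

Section II introduces the model and its BdG modes. Section III states and analyzes the result, and Sec. IV concludes. Appendixes A–C prove the spectral formula. Appendix D treats the depletion and the first excitation energy.

## II. Theoretical framework

### A. Hamiltonian and setup

Consider a ring of $L$ wells with $G\ge1$ grid points each, $j\in\mathbb Z_{GL}$. Put $n=N/L$, which need not be an integer, and $\varepsilon=n^{-1/2}$. With $\nu_j=a_j^\dagger a_j$, the Hamiltonian is

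$$
H=\sum_j\Big[J(a_{j+1}-a_j)^\dagger(a_{j+1}-a_j)+V_j\nu_j+\frac{u}{2n}\nu_j(\nu_j-1)\Big],\tag{1}
$$

where $J,u>0$ and $V_{j+G}=V_j$. The choice $J=G^2/2$, $V_j=V_0\cos^2(\pi j/G)$, $u=G\lambda_0n$ gives the finite-difference form of the Hamiltonian of Ref. [1], with contact coupling $\lambda_0$. The case $G=1$ is the Bose-Hubbard ring.

We fix $G,J,V,u$ and $0<\delta<1$, and assume

$$
L\le n^{1-\delta}.\tag{2}
$$

Constants $C$ are independent of $L$ and $n$.

Let $\phi>0$ be the periodic Gross-Pitaevskii minimizer with $\sum_{j=1}^G\phi_j^2=1$. It solves

$$
J(2\phi_j-\phi_{j+1}-\phi_{j-1})+V_j\phi_j+u\phi_j^3=\mu\phi_j .
$$

We write $\rho_j=\phi_j^2$ and $\kappa_j=J\phi_j\phi_{j+1}$. As in Ref. [1], the depletion $f$ is defined by writing the largest natural occupation of the ground state as $N(1-f)$.

### B. Methodology

We use density and phase variables on the grid, in the spirit of Ref. [12]. Regard a wave function as a function of the occupations $\nu$, extended by zero to negative values. Define

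$$
q_j=\varepsilon(\nu_j-n\rho_j),\qquad x_j=q_j/\rho_j,\qquad (T_j\psi)(\nu)=\psi(\nu-\mathbf e_j+\mathbf e_{j+1}).
$$

By the equation for $\phi$, the expectation of $H$ equals, up to a constant, $\sum_j\kappa_j\|(a_{j+1}/\phi_{j+1}-a_j/\phi_j)\psi\|^2+\frac u2\sum_j\|q_j\psi\|^2$. Dropping the constant, we have the exact identity of forms

$$
H=\sum_j\Big[\kappa_jA_j^\dagger A_j+\frac u2q_j^2\Big],\qquad A_j=\frac{T_js_{j+1}-s_j}{\varepsilon},\qquad s_j=\sqrt{(1+\varepsilon x_j)_+}.\tag{3}
$$

Now let $q$ vary continuously in $X=\{\sum_jq_j=0\}$; Appendix A justifies this step. Then $T_j=e^{-i\varepsilon p_j}$, where $p=D\theta$, $\theta_j=-i\partial/\partial q_j$ and $(D\theta)_j=\theta_j-\theta_{j+1}$. Expanding Eq. (3) gives a constant plus $H_{\rm lin}+\sum_{r\ge1}\varepsilon^rU_r$. Each $U_r$ is a sum over $j$ of polynomials of degree $r+2$ in $p_j,x_j,x_{j+1}$, with periodic coefficients. In particular,

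$$
H_{\rm lin}=\sum_j\kappa_jp_j^2+q\cdot Bq,\qquad q\cdot Bq=\sum_j\Big[\frac{\kappa_j}4(x_{j+1}-x_j)^2+\frac u2q_j^2\Big],
$$

and, up to linear terms from operator ordering,

$$
U_1=\sum_j\kappa_j\frac{x_j+x_{j+1}}2\Big[p_j^2-\frac{(x_{j+1}-x_j)^2}4\Big].\tag{4}
$$

The squared BdG frequencies $\omega_\alpha^2$ are the nonzero eigenvalues of $4B^{1/2}D^\dagger\kappa DB^{1/2}$. Here $\alpha$ comprises a band index and a quasi-momentum $k\in2\pi\mathbb Z/L$, taken modulo $2\pi$. Let $y_\alpha$ be the Bloch eigenvector, normalized on one well. Then $z_\alpha=2\omega_\alpha^{-1}\kappa^{1/2}DB^{1/2}y_\alpha$ is also normalized. The substitution

$$
q=\sum_\alpha\sqrt{\frac{\omega_\alpha}{4L}}\,B^{-1/2}y_\alpha b_\alpha+{\rm h.c.},\qquad
p=-i\sum_\alpha\sqrt{\frac{\omega_\alpha}{4L}}\,\kappa^{-1/2}z_\alpha b_\alpha+{\rm h.c.}\tag{5}
$$

turns $H_{\rm lin}$ into $H_0=\sum_\alpha\omega_\alpha b_\alpha^\dagger b_\alpha$ plus a constant of order $L$.

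The Bloch matrix is analytic in $k$. Its only zero eigenvalue is a simple one at $k=0$, with eigenvector $y=B^{-1/2}\mathbf 1/\sqrt\chi$. Here and below,

$$
\chi=\sum_{j=1}^G(B^{-1}\mathbf 1)_j,\qquad \zeta=\sum_{j=1}^G\frac1{\kappa_j},\qquad \xi_j=\frac{(B^{-1}\mathbf 1)_j}{\rho_j\sqrt\chi}.
$$

On this phonon branch $2B^{1/2}D^\dagger\kappa^{1/2}z=\omega y\to0$ as $k\to0$, so $z$ becomes proportional to $\kappa^{-1/2}\mathbf 1$. Summing over one well gives $\sum_j\kappa_j^{-1/2}z_j=2\omega^{-1}(1-e^{ik})(B^{1/2}y)_1$. Since $z$ is normalized, it follows that $z_j\to\mp i(\zeta\kappa_j)^{-1/2}$ as $k\to\pm0$, and that $\omega/|k|\to2/\sqrt{\chi\zeta}$. The function $\omega^2$ is even and analytic, so

$$
\omega(k)=c|k|+\beta\,|k/2\pi|^3+O(|k|^5),\qquad c=2/\sqrt{\chi\zeta}.\tag{6}
$$

This defines the dispersion coefficient $\beta$. By Rellich's theorem [13], $\omega,y,z$ can be chosen smooth on $0\le k\le2\pi$ in all bands. The nonlinear coefficient is

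$$
\gamma=\tfrac34(2\pi c)^{3/2}\,\Gamma,\qquad
\Gamma=\sum_{j=1}^G\kappa_j\frac{\xi_j+\xi_{j+1}}2\Big[\frac1{\zeta\kappa_j^2}-\frac{(\xi_{j+1}-\xi_j)^2}4\Big].\tag{7}
$$

Both coefficients are determined by the mean-field problem in a single well. For $V=0$, which includes the Bose-Hubbard ring,

$$
c=\sqrt{\frac{2uJ}{G^3}},\qquad \beta=(2\pi)^3c\Big(\frac J{4uG}-\frac1{24G^2}\Big),\qquad \Gamma=\sqrt{\frac{2G}u}.
$$

The minimizer $\phi$ is nondegenerate, so $\Gamma$ is analytic in the depth $V_0$. Hence $\gamma\neq0$ except possibly at isolated depths.

## III. Results and Analysis

### A. Splitting of the phonon levels

Let $b_1,b_2,\dots$ be bosonic modes, and let $\mathcal V_m$ be the space on which $\sum_aa\,b_a^\dagger b_a=m$. Its dimension is the number of partitions of $m$. The operators

$$
\mathcal D=\sum_{a\ge1}(a^3-a)\,b_a^\dagger b_a,\qquad
\mathcal C=\frac12\sum_{a,a'\ge1}\sqrt{aa'(a+a')}\,\big(b_a^\dagger b_{a'}^\dagger b_{a+a'}+{\rm h.c.}\big)
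$$

preserve $\mathcal V_m$. Up to a multiple of the momentum, the quantum KdV Hamiltonian [10,14] is

$$
Q=\frac{\beta}{L^3}\,\mathcal D+\frac{\gamma}{\sqrt n\,L^2}\,\mathcal C.\tag{8}
$$

Let $E_0$ be the ground-state energy of $H$, let $\Delta$ be its first excitation energy, and put $\omega_1=\omega(2\pi/L)$.

**Theorem.** *For every integer $m\ge0$ there are $C$ and $L_0$ such that the following holds whenever $L_0\le L\le n^{1-\delta}$.*

*(i) $|\Delta/\omega_1-1|\le C/n$ and $f\le CL/n$.*

*(ii) Count all eigenvalues with multiplicity. The eigenvalues $E$ of $H$ with $|E-E_0-m\Delta|\le\Delta/2$ correspond one-to-one to the pairs $(e_+,e_-)$, where $e_\pm$ is an eigenvalue of $Q$ on $\mathcal V_{m_\pm}$ and $m_++m_-=m$. The corresponding state has quasi-momentum $2\pi(m_+-m_-)/L$, and*

$$
\big|E-E_0-m\Delta-e_+-e_-\big|\le C\Big(\frac1{L^5}+\frac1{n^{1/2}L^3}+\frac1{n^{3/2}L}\Big).\tag{9}
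$$

*(iii) For $G=1$ and $L\to\infty$, one has $\Delta=\omega_1[1+\sigma_0/n+o(1/n)]$, where $\omega_{\rm f}=4J\sin^2(k/2)$, $\omega^2=\omega_{\rm f}(\omega_{\rm f}+2u)$ and*

$$
\sigma_0=-\int_0^{2\pi}\frac{dk}{2\pi}\Big[\frac{u\,\omega_{\rm f}^2}{4\omega^3}+\frac{(\omega-\omega_{\rm f})^2}{16J\omega}\Big]<0.\tag{10}
$$

The right side of Eq. (9) is at most $C(1/L+L/n)$ times the scale $L^{-3}+n^{-1/2}L^{-2}$ of $Q$. The theorem therefore resolves the splitting throughout the range (2). Part (iii) shows that the first BdG line of a large Bose-Hubbard ring is too high at every $u/J$.

### B. From small to large lattices

The ratio of the two terms of $Q$ is governed by $\tau=L/\sqrt n=(L^3/N)^{1/2}$. Suppose that $\beta$ and $\gamma$ are nonzero.

*Weakly interacting phonons.* Let $N^{1/5}\ll L\ll N^{1/3}$. Then $\tau\to0$, and the error in Eq. (9) is $o(1/N)$. The kernel of $\mathcal D$ in $\mathcal V_m$ is spanned by the state with $m$ quanta in mode 1. The operator $\mathcal C$ couples it to a single state, which has $\mathcal D=6$, with matrix element $\sqrt{m(m-1)/2}$. Second-order perturbation theory for the matrix $Q$ therefore gives, for $m_\pm$ quanta at $k=\pm2\pi/L$,

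$$
E-E_0=(m_++m_-)\Delta-\frac{\gamma^2}{12\beta N}\big[m_+(m_+-1)+m_-(m_--1)\big]+o(1/N).\tag{11}
$$

For $\beta>0$, multiples of the first line overestimate these energies, and the relative error grows linearly with the number of co-moving quanta. The state $(1,1)$ lies above $(2,0)$ and $(0,2)$ by $\gamma^2/(6\beta N)$. The same trend and ordering were seen in the small systems of Ref. [1]. For $\beta<0$ the signs are reversed.

*Crossover.* For $L\sim N^{1/3}$ the two terms of $Q$ are comparable. For example, the two states with $(m_+,m_-)=(2,0)$ have

$$
E-E_0=2\Delta+L^{-3}\Big(3\beta\pm\sqrt{9\beta^2+\gamma^2\tau^2}\Big)+O(L^{-4}).
$$

The BdG splitting $6|\beta|L^{-3}$ is wrong by a finite factor, although $f=O(N^{-1/3})$.

*Free fermions.* For $L\gg N^{1/3}$ the term $\mathcal C$ dominates. This is the cut-and-join operator. Its eigenvalues on $\mathcal V_m$ are known [15]: they are the content sums ${\rm ct}(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ of the Young diagrams $\lambda$ with $m$ boxes. Hence

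$$
E-E_0=(|\lambda|+|\lambda'|)\Delta+\frac{\gamma}{\sqrt{NL^3}}\big[{\rm ct}(\lambda)+{\rm ct}(\lambda')+o(1)\big].\tag{12}
$$

This is the particle-hole spectrum of free fermions with effective mass $m_*=4\pi^2\sqrt n/|\gamma|$. For $V=0$ it agrees with the mass in Eq. (3.19) of the second paper of Ref. [10]. If $\beta=0$, as in the Bose-Hubbard ring at $u=6J$, Eq. (12) already holds for $L\gg N^{1/7}$.

## IV. Summary and Conclusions

We have reduced each low-lying level of the Hamiltonian (1) to a finite matrix with two mean-field coefficients. This describes the splitting and the failure of additivity, and it confirms the universality predicted in Ref. [10] for this class of lattices. The accuracy of the BdG fine structure is governed by $L^3/N$. No bound on the depletion alone guarantees that accuracy, since Eq. (12) holds while $f\to0$.

The result is asymptotic and gives no numerical error bar for the ten-particle examples of Ref. [1]. Its constants depend on the level $m$ and on the resolution $G$. We have not treated the continuum limit $G\to\infty$ or the limit $L\to\infty$ at fixed filling.

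## Appendix A: From occupation numbers to continuous variables

Throughout the appendixes $L$ is large, *negligible* means $O(n^{-10})$, and $K$ is a sufficiently large integer depending on $\delta$. All operators and cutoffs commute with translation by one well. Every eigenvalue comparison can therefore be made at fixed quasi-momentum.

Choose a real trigonometric polynomial $s\ge1/2$ with $s(t)=\sqrt{1+t}+O(|t|^{K+1})$. For instance, take the degree-$K$ Taylor polynomial of $v\mapsto(1+\Theta^{-1}\arcsin v)^{1/2}$ and evaluate it at $v=\sin\Theta t$, with $\Theta$ large and fixed. Let $H'$ be the form (3) with $s_j=s(\varepsilon x_j)$, acting on all integer configurations with $\sum_j\nu_j=N$.

After Fourier transformation $T_j=e^{-i\eta_j}$, where the angles $\eta_j\in(-\pi,\pi]$ sum to $2\pi w$ and $w$ is the winding number. In this representation $q_j$ is a first-order differential operator with coefficients $O(\varepsilon)$, and $s_j$ is a finite sum of shifts by $O(1/n)$. Moreover,

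$$
A_j=\varepsilon^{-1}\big[g(\eta_j)s_{j+1}+s_{j+1}-s_j\big],\qquad g(\eta)=e^{-i\eta}-1.\tag{A1}
$$

For $w\in\mathbb Z$, define $H''_w$ on $L^2(X)$ by the same formulas, with

$$
\eta_j=\varepsilon(p_j+\bar p_j),\qquad \bar p_j=\frac{2\pi w}{\varepsilon L\zeta\kappa_j},
$$

and with $g(\eta)$ replaced by $|\eta|\,g({\rm sgn}\,\eta)$ for $|\eta|>1$. Put $H''=\bigoplus_wH''_w$. Since $\sum_jp_j=0$,

$$
\sum_j\kappa_j(p_j+\bar p_j)^2=\sum_j\kappa_jp_j^2+\Xi_w,\qquad \Xi_w=\frac{4\pi^2w^2n}{\zeta L}.
$$

Both versions of $g$ are Lipschitz, so $\|[g(\eta_j),s_{j+1}]\|\le C/n$. Also $1/2\le s_j\le C$ and $|s_{j+1}-s_j|\le C\varepsilon(|q_j|+|q_{j+1}|)$. By Eq. (A1), $H'$ and $H''_w$ are thus bounded above and below by positive multiples of $\sum_j(n\eta_j^2+q_j^2)$, up to additive terms $O(L)$. In particular,

$$
C^{-1}(H_0+\Xi_w)-CL\le H''_w\le C(H_0+\Xi_w+L).\tag{A2}
$$

All three operators have discrete spectrum.

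**Lemma 1.** *Fix $i$. If the $i$th eigenvalue of $H''$ is $O(L)$, it differs negligibly from the $i$th eigenvalue of $H$.*

*Proof.* We consider four pairs $(\mathsf H,t)$ of an operator and a weight. For $H$ and $H'$ take $t=n^{\delta/4}\max_j|\varepsilon x_j|$. For $H'$ and $H''$ take $t=4\max_j|\eta_j|$. Each pair has two properties.

First, $\mathsf H\ge C^{-1}n^{1-\delta/2}$ on states supported in $t\ge1$. This follows from the term $\sum_jq_j^2$ for the first weight and from the lower bound above for the second.

Second, let $h(t)$ be a fixed real Lipschitz function that is constant for $t\le a$ and for $t\ge2$. Then $[h,[h,\mathsf H]]$ has bounded norm and is supported in $t\ge a-o(1)$. Indeed, there are $O(L)$ hopping or shift terms, with amplitudes $O(n)$ where $h$ varies, and each changes $t$ by $O(n^{\delta/4-1})$. They contribute $O(Ln^{\delta/2-1})$. For the second weight, $\sum_jq_j^2$ adds $O(L/n)$.

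Apply the localization identity [16]

$$
h\mathsf Hh=\tfrac12(h^2\mathsf H+\mathsf Hh^2)-\tfrac12[h,[h,\mathsf H]]
$$

to a normalized eigenfunction $\psi$ with eigenvalue $O(L)$. Let $h$ rise from 0 to 1 on $[a,a']\subset[1,2]$. The two properties give

$$
\|1_{t\ge a'}\psi\|^2\le Cn^{-1/2}\|1_{t\ge a-o(1)}\psi\|^2 .
$$

Iterating a fixed number of times shows that $\|1_{t\ge3/2}\psi\|$ is smaller than any prescribed power of $1/n$.

Next use the identity with $h=1$ for $t\le7/4$ and $h=0$ for $t\ge2$, on the span of the first $i$ eigenfunctions. By the min-max principle, restricting $\mathsf H$ to $t\le2$ changes the $i$th eigenvalue negligibly.

It remains to compare the restricted forms. For the first weight, $H$ and $H'$ act on the same configurations and differ by $O(Ln\cdot n^{-\delta(K+1)/4})$. For the second, the region $\max_j|\eta_j|\le1/2$ is a union of separated convex pieces labeled by $w$. On each piece the Fourier transform identifies $q_j$ and $\eta_j$ with the operators defining $H''_w$. The shifts in $s_j$ do not reach $|\eta_j|>1$, so the restrictions of $H'$ and $H''$ coincide. ∎

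## Appendix B: Decoupling the vacuum

Let $\mathcal K$ be the class of sums of a bounded number of operators

$$
O=L^{1-d/2}\sum_{\alpha_1,\dots,\alpha_d}v(\alpha_1,\dots,\alpha_d)\prod_{i=1}^d\sqrt{\omega_{\alpha_i}}\;b^\dagger_{\alpha_1}\cdots b^\dagger_{\alpha_l}b_{\alpha_{l+1}}\cdots b_{\alpha_d},\tag{B1}
$$

where $1\le d\le C$, $|v|\le C$, and $v$ conserves quasi-momentum. We call $O$ *mixed* if $0<l<d$ and *pure* otherwise. By Eq. (5) and Wick's theorem, $U_r$ equals a constant $O(L)$ plus some $W_r\in\mathcal K$ of degree at most $r+2$. The operator $W_1$ contains only degrees 1 and 3. The frequencies are bounded, so each $O$ changes $H_0$ by at most $C$.

For mixed $O$, view $v$ as a matrix from annihilated to created indices. It has $O(L^{d-l-1})$ nonzero entries per row and $O(L^{l-1})$ per column. Schur's test, together with $\sum\omega_{\alpha_1}\cdots\omega_{\alpha_l}\|b_{\alpha_1}\cdots b_{\alpha_l}F\|^2\le\|H_0^{l/2}F\|^2$, gives

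$$
|\langle F',OF\rangle|\le C\|H_0^{l/2}F'\|\,\|H_0^{(d-l)/2}F\|.\tag{B2}
$$

For $l=0$ and $d\ge2$, move one annihilator onto $F'$ and use $\sum_\alpha\omega_\alpha b_\alpha b_\alpha^\dagger\le H_0+CL$. The same test gives the bound $C\|(H_0+L)^{1/2}F'\|\,\|H_0^{(d-1)/2}F\|$. For $l=0$ and $d=1$ there are at most $G-1$ terms, so $\|OF\|\le CL^{1/2}\|H_0^{1/2}F\|$. The case $l=d$ follows by taking adjoints.

Consequently, an operator in $\mathcal K$ of degree at most $r+2$ has norm at most $CL^{r/2}E$ on $\{H_0\le E\}$, for $1\le E\le CL$. Put $\vartheta=n^{-\delta/3}$, so that $\varepsilon L^{1/2}\log L\le C\vartheta$. Decomposing into unit shells of $H_0$, we obtain for any such finite sum $W=\sum_r\varepsilon^rW_r$

$$
\pm W\le C\vartheta(H_0+1)\quad\text{on }\{H_0\le CL\}.\tag{B3}
$$

**Lemma 2.** *Let $R=C_1L$ with $C_1$ large, and $\Pi=1_{H_0\le R}$. Up to a common constant $E_{\rm v}=O(L)$ and negligible errors, each eigenvalue of $H''$ of fixed index lies between the corresponding eigenvalues of the operators*

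$$
H^+=\Pi(H_0+W)\Pi,\qquad H^-=H^+-C\vartheta H_0\,1_{R-C\le H_0\le R}
$$

*on the range of $\Pi$.*

*Proof.* By Eq. (A2), sectors with $\Xi_w>R$ can be discarded. In the remaining sectors $|\bar p_j|\le C$.

Let $A_j^K$ be obtained from Eq. (A1) by replacing $g$ and $s$ with their Taylor polynomials of degree $K$. The remainders are globally $O(|t|^{K+1})$, and the remainder of $s$ has derivative $O(|t|^K)$. By Eq. (5), a product of $d$ factors $q_j$ or $p_j+\bar p_j$ has norm $O(L^{d/2})$ on $\{H_0\le R+C\}$. Use $|g(\eta)|\le|\eta|$ and commute $\eta_j$ once through the remainder of $s$. On this subspace, $A_j-A_j^K$ and its adjoint then have norm at most $C\varepsilon^{-1}(L/n)^{K/2}$.

Let $H_w^K$ be the form (3) built from $A_j^K$. The identity

$$
A^\dagger A-A^{K\dagger}A^K=A^\dagger(A-A^K)+(A-A^K)^\dagger A^K
$$

and Eq. (A2) give, for $F=\Pi F$ and any $F'$ in the form domain,

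$$
|\langle F',(H''_w-H_w^K)F\rangle|\le n^{-10}\|(H_0+1)^{1/2}F'\|\,\|F\|.\tag{B4}
$$

Normal ordering gives $H_w^K=E_{\rm v}+\Xi_w+O(|w|)+H_0+W^{(w)}$. Here $W^{(0)}=W$, and every $W^{(w)}$ satisfies Eq. (B3). The term $O(|w|)$ is the change in the vacuum expectation, which is at most $C\varepsilon L\max_j|\bar p_j|$.

On the range of $1-\Pi$, Eq. (A2) gives $H''_w-E_{\rm v}\ge C^{-1}H_0$. By Eq. (B4), the coupling between the two ranges is that of $W^{(w)}$, up to an error that can be absorbed at negligible cost. This coupling involves only shells within distance $C$ of $R$, where it is bounded by $C\vartheta H_0$. For $w=0$ we obtain the lower bound $H^-\oplus C^{-1}L$, and restriction to the range of $\Pi$ gives the upper bound $H^+$.

For $w\ne0$ the same argument gives $H''_w-E_{\rm v}\ge\min(C^{-1}L,\;\Xi_w-C|w|)$. This diverges, since $n/L\ge n^\delta$. ∎

We now remove the pure terms by a dressing transformation, an idea that goes back to Ref. [17]. Only sums of frequencies occur as denominators, so resonances cause no difficulty.

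**Lemma 3.** *Up to a common constant and a negligible error in norm, each of $H^\pm$ is unitarily equivalent to an operator $H_0+Y$ with*

$$
\pm Y\le C\vartheta H_0,\qquad Y\Pi_1=Z\Pi_1,\qquad Z=\sum_{r=1}^K\varepsilon^rZ_r .
$$

*Here $\Pi_1=1_{H_0\le M_1}$ for any fixed $M_1\ge1$. The $Z_r\in\mathcal K$ are mixed and do not depend on $M_1$ or on the choice of $H^\pm$.*

*Proof.* Let $\mathcal S$ be the span of the pure operators (B1) with $v$ replaced by $v/\sum_i\omega_{\alpha_i}$. Clearly $[H_0,\mathcal S]\subset\mathcal K$.

A commutator of an element of $\mathcal S$ with an element of $\mathcal K$ also lies in $\mathcal K$, up to a constant $O(L)$. To see this, contract $i\ge1$ pairs of legs between monomials of degrees $d$ and $d'$. Each contraction supplies a factor $\omega_\alpha$, and one such factor compensates the denominator. Momentum conservation leaves $O(L^{i-1})$ terms. The resulting prefactor is $L^{1-(d+d'-2i)/2}$, as required.

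We can therefore choose anti-Hermitian $S_1,\dots,S_K\in\mathcal S$ recursively. At order $\varepsilon^r$, formal conjugation of $H_0+W$ by $\exp\sum_r\varepsilon^rS_r$ produces $[H_0,S_r]$, a constant, and a known element of $\mathcal K$. We let $S_r$ cancel the pure part of that element and call the mixed part $Z_r$. In particular,

$$
Z_1=W_1^{\rm mixed},\qquad Z_2=\big(W_2+[Z_1+\tfrac12W_1^{\rm pure},S_1]\big)^{\rm mixed}.\tag{B5}
$$

The constants add up to $O(\varepsilon^2L)$, and we subtract them.

On a subspace of bounded $H_0$, Cauchy-Schwarz bounds a monomial in $\mathcal S$ by

$$
CL^{1-d/2}\Big[\sum(\omega_{\alpha_1}+\dots+\omega_{\alpha_d})^{-2}\Big]^{1/2},
$$

where the sum runs over tuples of total quasi-momentum zero. We have $\sum_\alpha\omega_\alpha^{-2}\le CL^2$ and $\sum_\alpha\omega_\alpha^{-1}\le CL\log L$. The bound is thus $O(L)$ for all $d$, and $O(L^{1/2}\log L)$ for $d=1,3$. Hence $\varepsilon^rS_r$ has norm $O(\vartheta^r)$ on such a subspace, as does $\varepsilon^rW_r$.

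Set $S=\sum_r\varepsilon^r\Pi_2S_r\Pi_2$, where $\Pi_2=1_{H_0\le M_2}$. Expand $e^{-S}H^\pm e^S$ through order $\varepsilon^K$. The remainder has norm $O(\vartheta^{K+1})$. If the constant $M_2$ is large enough, the retained terms do not reach any cutoff when applied to $\Pi_1$. After a negligible Hermitian correction, $Y\Pi_1=Z\Pi_1$.

The whole conjugation changes $H^\pm$ by $O(\vartheta)$ in norm. Equation (B3) then bounds the block of $Y$ on the range of $1-\Pi_1$ by $C\vartheta H_0$. Equation (B2) bounds the other blocks by $C\varepsilon H_0$. ∎

## Appendix C: Effective Hamiltonian of a level

The vacuum is an eigenvector of $H_0+Y$ with eigenvalue zero, and we work on its orthogonal complement. Write $b_a$ for the phonon with $k=2\pi a/L$. For $m\ge1$, let $P$ project onto the phonon states with $\sum_a|a|\,b_a^\dagger b_a=m$.

By Eq. (6), the low spectrum of $H_0$ consists of clusters at $m\omega_1+O(L^{-3})$, with spectral projections $P$. By Lemma 3, the clusters of $H_0+Y$ have the same dimensions and lie within $O(\vartheta/L)$ of these points.

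**Reduction to the cluster.** Write $Y=H_0^{1/2}\mathcal XH_0^{1/2}$. Then $\|\mathcal X\|\le C\vartheta$, and $\|\mathcal X\Pi_1\|\le C\varepsilon$ by Eq. (B2). Choose $M_1$ so large that $\Pi_1ZP=ZP$. For $|E-m\omega_1|\le3\omega_1/4$, the operator $\mathcal R=(1-P)H_0(H_0-E)^{-1}$ is uniformly bounded. The Schur complement of $H_0+Y-E$ on the range of $P$ is $\mathcal F(E)-E$, where

$$
\mathcal F(E)=P(H_0+Y)P-H_0^{1/2}P\mathcal X\mathcal R(1+\mathcal X\mathcal R)^{-1}\mathcal XPH_0^{1/2}.
$$

Since $\|\mathcal X\mathcal R\mathcal XP\|\le C\varepsilon^2$, omitting $(1+\mathcal X\mathcal R)^{-1}$ costs $O(\varepsilon^3/L)$. So does replacing $Z$ by $\varepsilon Z_1$ in the second term. Moreover, a monomial of degree $d$ satisfies $\|POP\|\le CL^{1-d}$. Denoting the quadratic part of $Z_2$ by $Z_2^{(2)}$, we find

$$
\mathcal F(E)=P\Big[H_0+\varepsilon Z_1+\varepsilon^2Z_2^{(2)}-\varepsilon^2Z_1\frac{1-P}{H_0-E}Z_1\Big]P+O\Big(\frac{\varepsilon^2}{L^2}+\frac{\varepsilon^3}L\Big).\tag{C1}
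$$

**Second-order terms.** These are of size $\varepsilon^2/L$, so they cannot be dropped. We show that they only rescale $H_0$.

Call the phonons with $|a|\le3m+3$ soft and all other modes hard. The intermediate states in Eq. (C1) contain at most two hard quanta. By momentum conservation, only $O(1)$ of them contain fewer than two.

With no hard quantum, the matrix element of $Z_1$ is $O(L^{-2})$ and the denominator has modulus at least $1/(CL)$. With one hard quantum of frequency $\omega$, the corresponding bounds are $O(L^{-3/2}\omega^{1/2})$ and $\omega/C$. Both cases contribute $O(\varepsilon^2L^{-3})$.

Two hard quanta are created from one phonon $k$, and they must recombine into the same phonon. Their denominator is $\omega_\alpha+\omega_{\alpha'}+O(1/L)$. Their contribution is therefore $-2\varepsilon^2\sum_k\omega(k)b_k^\dagger b_k\,[I(k)+O(1/L)]$, where

$$
I(k)=\frac1L\sum_{\alpha,\alpha'}|v(\alpha,\alpha';k)|^2\frac{\omega_\alpha\omega_{\alpha'}}{\omega_\alpha+\omega_{\alpha'}}\tag{C2}
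$$

and $v$ is the symmetrized kernel of $Z_1$. We have restored the $O(1)$ soft terms in this sum at a cost $O(1/L)$.

By Eq. (B5), $Z_2^{(2)}$ has three sources:

1. The quadratic part of $W_2$.
2. The contraction of $Z_1$ with the linear part of $S_1$.
3. The double contraction of the cubic parts of $W_1^{\rm pure}$ and $S_1$.

Each is diagonal on the range of $P$. For the first two, the coefficient of $\omega(k)b_k^\dagger b_k$ is a quadratic expression in $y(k)$ and $z(k)$ with uniformly smooth coefficients. For the third, it is again of the form $-2I(k)+O(1/L)$, now with the kernel of $W_1^{\rm pure}$.

In the two loop sums the momenta are $k'$ and $2\pi\pm k-k'$. For $0<k\le2\pi m/L$, both lie in $(0,2\pi)$ except for $O(1)$ values of $k'$. On that interval the kernels and frequencies are smooth, and $\omega\omega'/(\omega+\omega')$ is Lipschitz in $(\omega,\omega')$. Thus $I(k)=I(2\pi/L)+O(1/L)$.

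Finally, the Hamiltonian is real in the $q$ representation, so the coefficients at $k$ and $-k$ agree. The second-order terms in Eq. (C1) consequently equal

$$
\varepsilon^2\sigma\,m\omega_1P+O(\varepsilon^2L^{-2}),
$$

where $\sigma=\sigma(L)$ is bounded and independent of $m$.

**First-order term.** Within the range of $P$, the operator $Z_1$ conserves both $\sum_aa\,b_a^\dagger b_a$ and $\sum_a|a|\,b_a^\dagger b_a$. Its three phonons must therefore move in the same direction. By Sec. II B, the soft right-moving part of Eq. (5) in well number $\ell$ is

$$
x_j=\xi_j\Phi_\ell,\qquad p_j=-\frac{\Phi_\ell}{\kappa_j\sqrt\zeta},\qquad
\Phi_\ell=\sum_{a>0}\frac{\sqrt{2\pi ca}}{2L}\big(e^{2\pi ia\ell/L}b_a+{\rm h.c.}\big),
$$

with errors $O(L^{-2})$ in each coefficient. Inserting this into Eq. (4) gives

$$
\Gamma\sum_\ell{:}\Phi_\ell^3{:}\;=3\Gamma L\,\frac{(2\pi c)^{3/2}}{8L^3}\cdot2\,\mathcal C=\frac{\gamma}{L^2}\,\mathcal C,
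$$

with error $O(L^{-3})$. For left-movers the sign of $p_j$ is reversed, which does not affect Eq. (4).

**Conclusion.** Label the two directions by $\pm$. Equation (6) gives $PH_0P=m\omega_1+\beta L^{-3}(\mathcal D_++\mathcal D_-)+O(L^{-5})$. Since $2\varepsilon^2L^{-2}\le\varepsilon L^{-3}+\varepsilon^3L^{-1}$, we have, uniformly in $E$,

$$
\mathcal F(E)=m\omega_1(1+\varepsilon^2\sigma)+Q_++Q_-+O(L^{-5}+\varepsilon L^{-3}+\varepsilon^3L^{-1}).\tag{C3}
$$

The block of $H_0+Y-E$ on the range of $1-P$ is invertible throughout the window, so its number of negative eigenvalues is constant there. The number of eigenvalues of $H_0+Y$ below $E$ equals this constant plus the number of negative eigenvalues of $\mathcal F(E)-E$. Hence the ordered eigenvalues in the cluster agree with those of the matrix in Eq. (C3), within the stated error.

This holds for both $H^+$ and $H^-$, and Lemmas 1 and 2 transfer it to $H$. For $m=1$ we have $PZ_1P=0$ and $PH_0P=\omega_1P$ exactly, so

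$$
\Delta=\omega_1(1+\varepsilon^2\sigma)+O(\varepsilon^2L^{-2}+\varepsilon^3L^{-1}).\tag{C4}
$$

This proves the first claim of (i). Substituting it into Eq. (C3) proves (ii). ∎

## Appendix D: Depletion and first excitation energy

**Depletion.** Put $O_{ij}=a_i^\dagger a_j$ and take expectations in the ground state. The gap implies

$$
\Delta\big(\langle O_{ij}^\dagger O_{ij}\rangle-|\langle O_{ij}\rangle|^2\big)\le\langle O_{ij}^\dagger(H-E_0)O_{ij}\rangle .
$$

We sum over $i$ and $j$. On the left, $\sum O_{ij}^\dagger O_{ij}=N(N-1+GL)$ and $\sum|\langle O_{ij}\rangle|^2\le N^2(1-f)$. On the right, split Eq. (1) into its one-body part $H_{(1)}$, with matrix $\mathsf h$, and its interaction $H_{(2)}\ge0$. The commutation relations give

$$
\Delta N^2f\le N\,{\rm tr}\,\mathsf h-GL\langle H_{(1)}\rangle+\frac{2u}nN(N-1)-2(GL+1)\langle H_{(2)}\rangle\le CNL .
$$

Since $\Delta\ge1/(CL)$, we obtain $f\le CL^2/N=CL/n$. This completes (i).

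**First excitation energy.** Let $G=1$, so that $x=q$, $\kappa=J$, $\xi^2=2/u$, and $S_1$ has no linear part. Abbreviate $q_+=(q_j+q_{j+1})/2$ and $q_-=q_{j+1}-q_j$. Splitting $T_j$ into two half shifts shows that the hopping term of Eq. (3) has the Weyl symbol

$$
-2J\varepsilon^{-2}\big[(1+\varepsilon q_++\varepsilon^2/2)^2-\varepsilon^2q_-^2/4\big]^{1/2}\cos\varepsilon p_j .
$$

The symbol of $U_2$ is therefore

$$
J\sum_j\Big[\frac{p^2}2-\frac{p^4}{12}-\frac{p^2q_-^2}8+\frac{(2q_+^2-1)q_-^2}8+\frac{q_-^4}{64}\Big].
$$

As $L\to\infty$, the external phonon in the vertices of Appendix C becomes the uniform shift $q\to q+\xi\Phi$, $p\to p-\Phi/\sqrt J$. Treat $\Phi$ as a number, and let $\epsilon_2$ be the limiting coefficient of $\varepsilon^2\Phi^2$ in the perturbative vacuum energy per site. The $W_2$ term of Appendix C corresponds to its first-order part. Each of the two loops (C2) converges, as a Riemann sum, to the term corresponding to half of its second-order part. Since $\sum_\ell{:}\Phi_\ell^2{:}=\frac12\sum_k c|k|\,b_k^\dagger b_k$, we get $\sigma\to\epsilon_2/2$.

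Let a bar denote the average over $k$. In the vacuum, $\langle p^2\rangle=\overline\omega/(4J)$ and $\langle q_-^2\rangle=\overline{\omega_{\rm f}^2/\omega}/J$. Using $\overline{\omega_{\rm f}}=2J$, the first-order part is

$$
\frac12-\frac{\langle p^2\rangle}2-\frac{\langle q_-^2\rangle}8+\frac{J\xi^2\langle q_-^2\rangle}4
=-\frac1{8J}\overline{(\omega-\omega_{\rm f})^2/\omega}+\frac{\xi^2}4\overline{\omega_{\rm f}^2/\omega}.
$$

The part of $U_1$ linear in $\Phi$ is $\Phi\sum_j[J\xi(p^2-q_-^2/4)-2\sqrt J\,q_+p]$. Its last term is proportional to $\sum_k\sin k\;b_k^\dagger b_k$ and creates no pairs. Its first term multiplies each frequency by $[(1+\varepsilon\xi\Phi)(1-\varepsilon\xi\Phi\,\omega_{\rm f}^2/\omega^2)]^{1/2}$. Expanding the zero-point energy gives the second-order part

$$
-\frac{\xi^2}{16}\,\overline{\omega(1+\omega_{\rm f}^2/\omega^2)^2}.
$$

Adding the two parts and using $1-\omega_{\rm f}^2/\omega^2=2u\omega_{\rm f}/\omega^2$ yields $\epsilon_2=2\sigma_0$. Together with Eq. (C4), this proves (iii). ∎
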